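\documentclass[reqno,11pt,a4paper]{amsart}

\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\def\d{\partial}
\def\hcA{\hat{\mathcal{A}}}
\def\hcF{\hat{\mathcal{F}}}
\def\hcG{\hat{\mathcal{G}}}

\begin{document}

\title[A short computation of Poisson cohomology]{A short computation of the
Poisson cohomology of scalar multidimensional Dubrovin-Novikov brackets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Carlet, Casati and
Shadrin on the Poisson cohomology of a scalar Dubrovin-Novikov bracket in $D$
independent variables. Two commutation relations between derivations replace
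both the exactness of the horizontal complex and the induction over the
independent variables. The resulting isomorphism is explicit.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

Poisson brackets of hydrodynamic type go back to Dubrovin and
Novikov~\cite{dn83,dn84}. For a single field $u$, which depends on
$x=(x^1,\dots,x^D)$ and takes values in an open interval $U\subset\R$, they have
the form~\cite{m88}
\begin{equation}\label{bracket}
\{u(x),u(y)\}=\sum_{i=1}^D c^i\Bigl(g(u(x))\,\frac{\d}{\d x^i}
+\frac12\,g'(u(x))\,\frac{\d u}{\d x^i}(x)\Bigr)\delta(x-y).
\end{equation}
Here $g$ is a smooth function without zeros, and $c=(c^1,\dots,c^D)$ is a
constant vector, which must be nonzero for the bracket not to vanish.

The dispersive deformations of such a bracket are controlled by its Poisson
cohomology. For $D=1$ this cohomology was computed by Getzler~\cite{g02}; see
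also~\cite{dms05,dz01,lz11,dsk13}. For arbitrary $D$ it was computed by Carlet,
Casati and Shadrin~\cite{ccs17}, whose result is Theorem~\ref{main} below. They
later used it to classify the deformations for $D=2$~\cite{ccs18}. A closed
formula for the cohomology in every dimension is the subject of a recent
preprint of Casati~\cite{c26}. We have seen only excerpts of that preprint, so
the comparison we make here is with~\cite{ccs17,ccs18}.

The proof in~\cite{ccs17} divides the algebra of densities by the total
derivatives $\d_1,\dots,\d_D$ one at a time, and follows the cohomology through
$D$ long exact sequences. For this one has to know the kernel of each $\d_a$
modulo $\d_1,\dots,\d_{a-1}$. That is the hard part of the proof. It is obtained
by adapting Anderson's proof of the exactness of the variational
bicomplex~\cite{anderson}, with separate arguments in zero and in positive super
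degree, and Anderson's homotopy operator is needed a second time in the
induction step.

Our purpose is to show that this machinery can be dispensed with. Suppose that
the bracket is $\d_{x^D}\delta(x-y)$, and let $\Delta$ be its differential. We use
two derivations $J$ and $h$, each of which removes one $x^D$-derivative, with
\[
J\d_D-\d_DJ=\deg_\theta,\qquad \Delta h+h\Delta=\text{an Euler vector field}.
\]
The point is that $J$ and $h$ commute with $\d_1,\dots,\d_{D-1}$. We can therefore
divide by these $D-1$ derivatives at once, without knowing anything about their
kernels, and both relations survive. On the quotient, the first relation makes
$\d_D$ injective in positive super degree, and the second computes the cohomology
of $\Delta$. The theorem follows in a few lines. No result from the literature is
used in the proof.

The separate ingredients are known. The last partial quotient, the view of
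$\Delta$ as a de Rham differential, the identity~\eqref{DeltaB} and the reduction
to a constant bracket all appear in~\cite{ccs17}. The representatives in
Proposition~\ref{const} were given for $D=2$ in~\cite[\S2]{ccs18}. The derivation
$J$ is a variant of the lowering operator in the proof of the algebraic
Poincar\'e lemma by Brandt, Dragon and Kreuzer~\cite{bdk90},
see~\cite[\S3.2]{db12}, and $h$ gives the usual radial homotopy. Our last step
spells out the long exact sequence argument familiar from the case
$D=1$~\cite{lz11,dsk13}; as in~\cite{bkv99}, it needs injectivity in positive
degrees only. What we add is the observation that these tools work directly on
the quotient by $\d_1,\dots,\d_{D-1}$, and that this is enough.

In Section~\ref{sec2} we set up the Poisson complex and prove the injectivity
lemma. In Section~\ref{sec3} we state and prove the theorem. Section~\ref{sec4},
which is not needed for the proof, contains some explicit classes and a count of
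dimensions.

\section{Variational calculus with one dependent variable}\label{sec2}

We follow the conventions of~\cite{ccs17}.

\subsection{The $\theta$ formalism}
Let $Z=\Z_{\geq0}^D$, with standard basis $\xi_1,\dots,\xi_D$. For
$S=(s_1,\dots,s_D)\in Z$ put $|S|=s_1+\dots+s_D$, and let $Z_D\subset Z$ be the
subset where $s_D=0$. Sums over $S$ run over $Z$ unless stated otherwise.

Let $\hcA$ be the algebra of polynomials in even variables $u^S$, $|S|>0$, and
odd variables $\theta^S$, $S\in Z$, with coefficients in $C^\infty(U)$. We write
$u^0=u$ for the coordinate on $U$, and $\theta^0=\theta$. The algebra is bigraded:
$u^S$ has bi-degree $(0,|S|)$ and $\theta^S$ has bi-degree $(1,|S|)$. In a
bi-degree $(p,d)$, we call $p$ the super degree, also written $\deg_\theta$, and
$d$ the standard degree. The homogeneous components are denoted by $\hcA^p_d$, and
similarly for other spaces. Allowing formal power series, as in~\cite{ccs17},
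does not change these components.

By a derivation we mean an operator
$\sum_S(a_S\,\d/\d u^S+b_S\,\d/\d\theta^S)$ with $a_S,b_S\in\hcA$, where odd
derivatives act from the left. The graded commutator of two derivations is a
derivation, so commutation relations can be checked on the generators
$u^S,\theta^S$. The total derivatives are the commuting derivations
\begin{equation}\label{total}
\d_i=\sum_S\Bigl(u^{S+\xi_i}\frac{\d}{\d u^S}
+\theta^{S+\xi_i}\frac{\d}{\d\theta^S}\Bigr),\qquad i=1,\dots,D.
\end{equation}
We put $\d^S=\d_1^{s_1}\cdots\d_D^{s_D}$ and
\[
\hcF=\hcA\,/\,(\d_1\hcA+\dots+\d_D\hcA),
\]
and we write $\int f$ for the class of $f$ in $\hcF$.

\subsection{The Poisson complex}
Let $\d_c=\sum_ic^i\d_i$. The bracket~\eqref{bracket} corresponds to the bivector
$P=\frac12\int g\,\theta\,\d_c\theta$. Its Poisson cohomology $H^p_d(\hcF)$ is the
cohomology of $\hcF$ with respect to the Schouten-Nijenhuis differential
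\[
d_PQ=[P,Q]=\int\Bigl(\frac{\delta P}{\delta\theta}\frac{\delta Q}{\delta u}
+\frac{\delta P}{\delta u}\frac{\delta Q}{\delta\theta}\Bigr),
\]
where $\delta/\delta u=\sum_S(-1)^{|S|}\d^S\circ\d/\d u^S$, and likewise for
$\theta$. Integration by parts shows that $d_P\int f=\int D_Pf$, where $D_P$ is
the odd derivation of bi-degree $(1,1)$ that commutes with all $\d_i$ and
satisfies
\begin{equation}\label{DP}
D_Pu=\frac{\delta P}{\delta\theta}=g\,\d_c\theta+\frac12g'\,(\d_cu)\,\theta,
\qquad
D_P\theta=\frac{\delta P}{\delta u}=\frac12g'\,\theta\,\d_c\theta.
\end{equation}

\subsection{Partial integration}
We need only one intermediate quotient,
\[
\hcG=\hcA\,/\,(\d_1\hcA+\dots+\d_{D-1}\hcA),\qquad\text{so that}\qquad
\hcF=\hcG/\d_D\hcG .
\]
For $D=1$ this means $\hcG=\hcA$. Call a linear operator on $\hcA$
\emph{admissible} if it commutes with $\d_1,\dots,\d_{D-1}$. Admissible operators
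act on $\hcG$, and every identity between them remains true there. We use the same
symbols for the induced operators.

\begin{lemma}\label{inj}
For $p\geq1$ the map $\d_D\colon\hcG^p\to\hcG^p$ is injective.
\end{lemma}

\begin{proof}
Let $J$ be the even derivation given by
\[
Ju^S=0,\qquad J\theta^S=s_D\,\theta^{S-\xi_D},
\]
where $J\theta^S=0$ if $s_D=0$. It is admissible, because $\d_i$ does not change
$s_D$ for $i<D$. The commutator $J\d_D-\d_DJ$ kills $u^S$ and sends $\theta^S$ to
$(s_D+1)\theta^S-s_D\theta^S=\theta^S$. Hence it acts on $\hcG^p$ as multiplication
by $p$, and by induction
\[
J^k\d_D=\d_DJ^k+kp\,J^{k-1}\qquad\text{on }\hcG^p,\quad k\geq1.
\]
Let $f\in\hcG^p$ be nonzero. Since $J$ lowers the standard degree, there is
$k\geq1$ with $J^kf=0$ and $J^{k-1}f\neq0$. Then $J^k\d_Df=kp\,J^{k-1}f\neq0$, so
$\d_Df\neq0$.
\end{proof}

\section{The Poisson cohomology}\label{sec3}

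\subsection{Main result}
Let $\Theta\subset\hcA$ be the exterior algebra over $\R$ generated by the
$\theta^S$ with $S\in Z_D\cong\Z_{\geq0}^{D-1}$. It is preserved by
$\d_1,\dots,\d_{D-1}$. Put
\[
H(D)=\Theta\,/\,(\d_1\Theta+\dots+\d_{D-1}\Theta),
\]
and let $H^p_d(D)$ be its component of bi-degree $(p,d)$.

\begin{theorem}[Carlet, Casati, Shadrin~\cite{ccs17}]\label{main}
For every $D\geq1$ and all $p,d\geq0$, the Poisson cohomology of the
bracket~\eqref{bracket} satisfies
\[
H^p_d(\hcF)\cong H^p_d(D)\oplus H^{p+1}_d(D).
\]
\end{theorem}

We prove this for one constant bracket in \S\ref{sec32}. In \S\ref{sec33} we
bring every bracket~\eqref{bracket} to that form.

\subsection{The constant bracket}\label{sec32}
Assume that $g=1$, $c=\xi_D$ and $0\in U$. By~\eqref{DP} the derivation $D_P$ is
\[
\Delta=\sum_S\theta^{S+\xi_D}\frac{\d}{\d u^S}.
\]
It squares to zero, commutes with every $\d_i$ and vanishes on $\Theta$.

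For $0\leq t\leq1$ let $\sigma_t\colon\hcA\to\hcA$ be the substitution
\[
u^S\mapsto t\,u^S,\quad\theta^{S+\xi_D}\mapsto t\,\theta^{S+\xi_D}\quad(S\in Z),
\qquad\theta^S\mapsto\theta^S\quad(S\in Z_D).
\]
In particular a coefficient $\varphi(u)$ is sent to $\varphi(tu)$. The map
$\sigma_t$ commutes with $\Delta$ and with $\d_1,\dots,\d_{D-1}$, since each of
these derivations sends a generator to zero or to a generator that is rescaled by
the same factor. We have $\sigma_1=1$, while $\pi:=\sigma_0$ is a projection of
$\hcA$ onto $\Theta$.

\begin{lemma}\label{poincare}
There is an admissible operator $K$ of bi-degree $(-1,-1)$ such that
$\Delta K+K\Delta=1-\pi$.
\end{lemma}

\begin{proof}
The odd derivation $h=\sum_Su^S\,\d/\d\theta^{S+\xi_D}$ is admissible, for the same
reason as $J$. Evaluating on generators, we find
\[
\Delta h+h\Delta=E,\qquad
E:=\sum_S\Bigl(u^S\frac{\d}{\d u^S}
+\theta^{S+\xi_D}\frac{\d}{\d\theta^{S+\xi_D}}\Bigr),
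\]
and the chain rule gives $\sigma_t(Ef)=t\,\frac{d}{dt}\sigma_tf$. Set
\[
Kf=\int_0^1\sigma_t(hf)\,\frac{dt}{t}.
\]
Every term of $hf$ has a factor $u^S$, so the integrand is a finite sum of
monomials with coefficients smooth on $[0,1]\times U$. Thus $K$ is well defined,
and derivations can be applied under the integral sign. It follows that $K$ is
admissible and that
\[
(\Delta K+K\Delta)f=\int_0^1\sigma_t(Ef)\,\frac{dt}{t}=\sigma_1f-\sigma_0f.
\qedhere
\]
\end{proof}

The inclusion $\Theta\to\hcA$ and the projection $\pi\colon\hcA\to\Theta$ commute
with $\d_1,\dots,\d_{D-1}$. They induce maps $H(D)\to\hcG\to H(D)$ whose
composition is the identity. We may therefore regard $H(D)$ as a subspace of
$\hcG$, and $\pi$ as a projection onto it. By Lemma~\ref{poincare},
\begin{equation}\label{closed}
a\in\hcG,\quad\Delta a=0\qquad\Longrightarrow\qquad a=\pi a+\Delta Ka .
\end{equation}

Finally, consider the admissible derivation
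$B=\sum_{S\in Z_D}u^S\,\d/\d\theta^S$, of bi-degree $(-1,0)$. Since $\Delta$
vanishes on $\Theta$, we have
\begin{equation}\label{DeltaB}
\Delta B\beta=\sum_{S\in Z_D}\theta^{S+\xi_D}\frac{\d\beta}{\d\theta^S}=\d_D\beta
\end{equation}
for $\beta\in\Theta$, and hence $\Delta B\beta=\d_D\beta$ for $\beta\in H(D)$. Every
term in the image of $\Delta$, $\d_D$ or $B$ has a factor $u^S$ or
$\theta^{S+\xi_D}$, so
\begin{equation}\label{pikills}
\pi\Delta=\pi\d_D=\pi B=0 .
\end{equation}

\begin{proposition}\label{const}
For all $p,d\geq0$ the map
\[
H^p_d(D)\oplus H^{p+1}_d(D)\to H^p_d(\hcF),\qquad
(\alpha,\beta)\mapsto\Bigl[\,\int(\alpha+B\beta)\Bigr],
\]
is an isomorphism.
\end{proposition}

\begin{proof}
All computations take place in $\hcG$. By~\eqref{DeltaB} we have
$\Delta(\alpha+B\beta)=\d_D\beta$, so $\int(\alpha+B\beta)$ is a cocycle.

\emph{Surjectivity.} Let $f\in\hcG^p_d$ represent a cocycle, so that
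$\Delta f=\d_Db$ for some $b\in\hcG^{p+1}_d$. Then $\d_D\Delta b=\Delta^2f=0$, and
Lemma~\ref{inj}, in super degree $p+2$, gives $\Delta b=0$. By~\eqref{closed},
$b=\beta+\Delta Kb$ with $\beta\in H^{p+1}_d(D)$. The element
$a=f-B\beta-\d_DKb$ of $\hcG^p_d$ satisfies
\[
\Delta a=\d_D(b-\beta-\Delta Kb)=0 .
\]
By~\eqref{closed} again, $a=\alpha+\Delta Ka$ with $\alpha\in H^p_d(D)$. Therefore
\[
f=\alpha+B\beta+\Delta Ka+\d_DKb ,
\]
and $\int f$ is cohomologous to $\int(\alpha+B\beta)$.

\emph{Injectivity.} Suppose that $\alpha+B\beta=\Delta a+\d_Db$, with
$a\in\hcG^{p-1}_{d-1}$ and $b\in\hcG^p_{d-1}$. Applying $\pi$ and
using~\eqref{pikills}, we get $\alpha=0$. Applying $\Delta$, we get
$\d_D\beta=\d_D\Delta b$. Lemma~\ref{inj}, in super degree $p+1$, gives
$\beta=\Delta b$, and so $\beta=\pi\beta=\pi\Delta b=0$.
\end{proof}

\subsection{Change of variables}\label{sec33}
Now let $g$ and $c$ be arbitrary. Replacing $(g,c)$ by $(-g,-c)$ does not change
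the bracket, so we may assume $g>0$. After renumbering the $x^i$ we may also
assume $c^D\neq0$. Fix $u_0\in U$ and put
\[
\tilde u=\int_{u_0}^ug(w)^{-1/2}\,dw,\qquad\tilde\theta=g^{1/2}\,\theta .
\]
Then $\tilde u$ maps $U$ diffeomorphically onto an open interval containing $0$.
From~\eqref{DP} and $\theta^2=0$ we obtain
\begin{align*}
D_P\tilde u&=g^{1/2}\,\d_c\theta+\tfrac12g^{-1/2}g'\,(\d_cu)\,\theta
=\d_c\tilde\theta,\\
D_P\tilde\theta&=\tfrac12g^{1/2}g'\,
\bigl((\d_c\theta)\,\theta+\theta\,\d_c\theta\bigr)=0 .
\end{align*}
Define
\[
\tilde u^S=\d_1^{s_1}\cdots\d_{D-1}^{s_{D-1}}\d_c^{s_D}\,\tilde u,\qquad
\tilde\theta^S=\d_1^{s_1}\cdots\d_{D-1}^{s_{D-1}}\d_c^{s_D}\,\tilde\theta .
\]
These form a new system of free generators of $\hcA$, with the same bi-degrees as
the old one. Indeed, the substitution $(u,\theta)\mapsto(\tilde u,\tilde\theta)$ and
its inverse both extend to derivatives by the chain and Leibniz rules, and
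$\d_1,\dots,\d_{D-1},\d_c$ is another basis of the span of $\d_1,\dots,\d_D$.

In the new generators, $\d_1,\dots,\d_{D-1},\d_c$ are given by
formula~\eqref{total}, and their images span $\d_1\hcA+\dots+\d_D\hcA$. As $D_P$
commutes with them, $D_P\tilde u^S=\tilde\theta^{S+\xi_D}$ and
$D_P\tilde\theta^S=0$. So $(\hcF,d_P)$ is isomorphic, as a bigraded complex, to a
complex of the kind treated in \S\ref{sec32}. Theorem~\ref{main} now follows from
Proposition~\ref{const}.\qed

\section{Explicit classes and dimensions}\label{sec4}

\subsection{Classes of low degree}
Consider the constant bracket. In bi-degree $(0,0)$, the elements $\alpha=1$ and
$\beta=\theta$ give the Casimirs $\int1$ and $\int u$. In bi-degree $(1,1)$ we have
$H^1_1(D)=0$, while $H^2_1(D)$ has the basis $\theta\theta^{\xi_i}$, $i<D$. Since
\[
\int B(\theta\theta^{\xi_i})=\int(u\,\theta^{\xi_i}-u^{\xi_i}\theta)
=-2\int u^{\xi_i}\theta ,
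\]
the group $H^1_1(\hcF)$ is spanned by the translations along $x^1,\dots,x^{D-1}$.

\subsection{Dimensions}
The argument of Lemma~\ref{inj} also counts dimensions. We claim no priority for
the outcome; see~\cite{c26} for closed formulas.

For $a<D$, the derivation $\theta^S\mapsto s_a\theta^{S-\xi_a}$ of $\Theta$ commutes
with $\d_1,\dots,\d_{a-1}$, and its commutator with $\d_a$ is $\deg_\theta$. Hence,
for $p\geq1$, the map $\d_a$ is injective on
$\Theta^p/(\d_1\Theta^p+\dots+\d_{a-1}\Theta^p)$. Each of the $D-1$ successive
quotients thus multiplies the series $\sum_d\dim\Theta^p_d\,y^d$ by $1-y$, and
\[
\sum_{p,d\geq0}\dim H^p_d(D)\,z^py^d
=1+(1-y)^{D-1}\Bigl(\prod_{S\in Z_D}\bigl(1+z\,y^{|S|}\bigr)-1\Bigr).
\]
For $D=3$ and $d=0,\dots,6$, this formula and Theorem~\ref{main} give
$\dim H^2_d(\hcF)=0,2,1,8,3,16,13$, in agreement with the computer calculation
reported in~\cite[\S3.1]{ccs17}.

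\end{document}
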